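\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}
\allowdisplaybreaks

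\begin{document}

\title[Single-sample forward-backward-forward]{A single-sample forward-backward-forward method and the oracle complexity of pseudo-monotone stochastic variational inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bo\c t, Mertikopoulos, Staudigl and Vuong proved that Tseng's method, run with two growing mini-batches per iteration, solves pseudo-monotone stochastic variational inequalities almost surely. We obtain the same conclusion with one sample and one projection per iteration. Only the mean operator is assumed to be $L$-Lipschitz, the variance may be unbounded, and the residual tends to zero under the weak Minty condition for every parameter $\rho<1/L$. The method reaches residual $\eps$ with $O(L^2D^2\eps^{-2}+L^2D^2\bar\sigma^2\eps^{-4})$ samples, where $D$ bounds the initial distance to a solution and $\bar\sigma$ is the noise level at that distance. We prove that, for every $\bar\sigma>0$, no randomized algorithm improves on this bound by more than an absolute constant, even for unconstrained pseudo-monotone problems.
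\end{abstract}
\maketitle

\section{Introduction}

Let $\X\subseteq\R^d$ be nonempty, closed and convex, and let $T(x)=\E[F(x,\xi)]$ be an $L$-Lipschitz operator that can be accessed only through samples of $F$. The stochastic variational inequality asks for $x^*\in\X$ such that
\begin{equation}\label{eq:VI}
\inner{T(x^*),x-x^*}\ge0\qquad\text{for all }x\in\X .
\end{equation}
We write $\X_*$ for the solution set. The operator is \emph{pseudo-monotone} if $\inner{T(x),y-x}\ge0$ implies $\inner{T(y),y-x}\ge0$. Throughout, $\eps$ is a tolerance for the residual, and not for its square.

For pseudo-monotone problems, Iusem, Jofr\'e, Oliveira and Thompson \cite{IJOT} proved almost sure convergence of an extragradient method with growing batches. Bo\c t, Mertikopoulos, Staudigl and Vuong \cite{BMSV} replaced the extragradient step by the forward-backward-forward step of Tseng \cite{Tse}, which saves a projection. Their main theorem gives almost sure convergence for step sizes below $1/(\sqrt2L)$, with two batches of size $m_n$ per iteration and $\sum_n1/m_n<\infty$. The resulting oracle complexity is $\eps^{-4}$ up to a logarithm. Kotsalis, Lan and Li \cite{KLL} obtained $O(\eps^{-4})$ with large batches; see \cite{XSX} for a recent line-search method of the same order.

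Dispensing with large batches in a single-loop method has required more structure. Kannan and Shanbhag \cite{KS} strengthen pseudo-monotonicity, and Hsieh et al.\ \cite{HIMM} treat unconstrained problems. Pethick et al.\ \cite{PFLPC} allow constraints and the weak Minty condition of \cite{DDJ} (Assumption~\ref{as:minty} below). They evaluate one sample at several points and assume that $F$ is Lipschitz in mean square. The strongest results we know under unbounded variance are those of Alacaoglu and Kim \cite{AK}, who reach $\widetilde O(\eps^{-4})$ in three ways:
\begin{itemize}
\item with growing batches, for weak Minty parameter $\rho<1/(12L)$;
\item with nested loops and multilevel Monte Carlo, for $\rho<1/L$, extending \cite{AKW};
\item with a single loop and the mean-square Lipschitz assumption, for $\rho<1/(16L)$.
\end{itemize}
They point out that single-loop methods have needed this last assumption even when the variance is bounded.

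Whether $\eps^{-4}$ is the right order depends on the operator class. For monotone operators the answer is no: $\widetilde O(\eps^{-2})$ samples suffice \cite{CL,JLZ}. For weak Minty root finding, a matching $\Theta(\eps^{-4})$ bound is announced in \cite{Colombo}. Pseudo-monotone operators lie between these two classes, and we know of no lower bound for them beyond those inherited from the monotone case.

\subsection{Contribution}
We remove the batches and determine the complexity.

\begin{enumerate}
\item We replace the first oracle call of the method of \cite{BMSV} by a running average of earlier answers, and relax the update. The new method makes one projection and draws one sample, at a feasible point, per iteration. Its residual tends to zero almost surely for every $\rho<1/L$. For pseudo-monotone operators its iterates converge almost surely to a solution, for every step size below $1/L$ (Theorem~\ref{th:conv}). No Lipschitz condition on $F$ is used.
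\item Suppose that a solution $x^*$ lies within distance $D$ of the starting point and that the oracle has standard deviation at most $\sigma+\sigma_0\norm{x-x^*}$. Put
\begin{equation}\label{eq:Q}
\bar\sigma=\sigma+\sigma_0D,\qquad
\cQ(\eps)=\frac{L^2D^2}{\eps^2}\Big(1+\frac{\bar\sigma^2}{\eps^2}\Big).
\end{equation}
The method needs $O(\cQ(\eps))$ samples, with no logarithmic factor (Corollary~\ref{cor:upper}).
\item For every $\bar\sigma>0$, every randomized algorithm needs $\Omega(\cQ(\eps))$ samples on some unconstrained pseudo-monotone problem (Theorem~\ref{th:lower}). In particular, the improvement available for monotone operators does not extend to pseudo-monotone ones.
\end{enumerate}

Several ingredients are borrowed. Reusing the previous oracle answer in Tseng's method goes back to \cite{MT,BSCB}, and damping the second step to \cite{HIMM,DDJ}. Running averages on a single time scale appear in \cite{GRW}. Our proof follows Robinson's normal map \cite{Rob}, and subtracts filtered noise from the iterates in the spirit of the perturbed-state arguments of \cite{KY}. The lower bound uses the chain principle of \cite{CDHS} and the idea of revealing new coordinates with small probability from \cite{ACDFSW}. The main work there is to build a chain of full length whose operator is both Lipschitz and pseudo-monotone.

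\section{Preliminaries}

\subsection{Notation}
Norms are Euclidean, $r_+=\max\{r,0\}$, and $\Pi$ is the projection onto $\X$. The maps $\Pi$ and $\mathrm{Id}-\Pi$ are nonexpansive, and $z-\Pi z$ belongs to the normal cone $\cN_\X(\Pi z)$. For $y\in\X$ we use the residual
\[
\res(y)=\dist\big(0,\,T(y)+\cN_\X(y)\big).
\]
It dominates the natural residual $r_\alpha(y)=\norm{y-\Pi(y-\alpha T(y))}$ used in \cite{BMSV}. Indeed, $y=\Pi(y+\alpha v)$ for all $v\in\cN_\X(y)$, so $r_\alpha(y)\le\alpha\res(y)$. For $\X=\R^d$ both sides equal $\alpha\norm{T(y)}$. The zeros of $r_\alpha$ are the solutions of \eqref{eq:VI}. The letters $c,C$ denote positive absolute constants that may change from line to line.

\subsection{Probabilistic tools}
We need the following result, and its deterministic special case.

\begin{lemma}[Robbins--Siegmund \cite{RS}]\label{lem:RS}
Let $v_n,u_n,a_n,b_n$ be nonnegative and adapted to a filtration $(\cF_n)$. Suppose that $\sum_n(a_n+b_n)<\infty$ a.s.\ and $\E[v_{n+1}\mid\cF_n]\le(1+a_n)v_n-u_n+b_n$. Then, almost surely, $v_n$ has a finite limit and $\sum_nu_n<\infty$.
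\end{lemma}

\section{The averaged forward-backward-forward algorithm}

The following hypotheses are in force in Sections~3--5.

\begin{assumption}[Stochastic model]\label{as:model}
The map $F(x,\xi)$ is continuous in $x$ and measurable in $\xi$. Its mean $T$ is $L$-Lipschitz on $\X$.
\end{assumption}

\begin{assumption}[Weak Minty condition]\label{as:minty}
For some $\rho\in[0,1/L)$, the set $\cM_\rho$ of those $x^*\in\X_*$ that satisfy
\[
\inner{v,y-x^*}\ge-\rho\norm v^2\qquad\text{for all }y\in\X,\ v\in T(y)+\cN_\X(y)
\]
is nonempty.
\end{assumption}

If $T$ is pseudo-monotone on $\X$, then $\cM_0=\X_*$. To see this, note that $\inner{T(y),y-x^*}\ge0$ by \eqref{eq:VI} and pseudo-monotonicity, and that a normal vector at $y$ contributes a nonnegative term.

\begin{assumption}[Variance control]\label{as:var}
There are $x^*\in\cM_\rho$ and $\sigma,\sigma_0\ge0$ such that
\[
\E\norm{F(y,\xi)-T(y)}^2\le(\sigma+\sigma_0\norm{y-x^*})^2\qquad\text{for all }y\in\X .
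\]
\end{assumption}

By the triangle inequality, such a bound then holds at every point of $\cM_\rho$, with another value of $\sigma$. These three assumptions are implied by those of \cite{BMSV}.

Choose any step size $\alpha\in(\rho,1/L)$ and set
\[
\mu=1-\rho/\alpha,\qquad\nu=1-\alpha L,\qquad\kappa=\mu\nu/8 .
\]
Fix deterministic weights $\beta_n\in(0,1]$ and batch sizes $m_n\ge1$. The case of interest is $m_n=1$; general batches cost nothing in the proofs.

\medskip\noindent\textbf{Algorithm.} Take $X_0\in\X$, and let $A_0$ be the mean of $m_0$ samples at $X_0$. For $n\ge0$, with fresh independent samples $\xi_{n+1}^{(i)}$, compute
\begin{equation}\label{eq:alg}
\begin{aligned}
Y_n&=\Pi(X_n-\alpha A_n),\\
B_{n+1}&=\frac1{m_{n+1}}\sum_{i=1}^{m_{n+1}}F(Y_n,\xi_{n+1}^{(i)}),\\
X_{n+1}&=(1-\kappa\beta_n)X_n+\kappa\beta_n\big(Y_n+\alpha(A_n-B_{n+1})\big),\\
A_{n+1}&=(1-\beta_n)A_n+\beta_nB_{n+1}.
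\end{aligned}
\end{equation}
Let $\cF_n$ be generated by the samples used for $A_0,B_1,\dots,B_n$. Then $X_n,A_n,Y_n$ are $\cF_n$-measurable.

\section{Convergence analysis}

The map $g(z)=\alpha T(\Pi z)$ is $(1-\nu)$-Lipschitz on $\R^d$. Define
\begin{gather*}
Z_n=X_n-\alpha A_n,\qquad d_n=Z_n-Y_n+g(Z_n),\qquad e_n=\alpha A_n-g(Z_n),\\
w_{n+1}=\alpha(B_{n+1}-T(Y_n)),\qquad s_n=\E[\norm{w_{n+1}}^2\mid\cF_n].
\end{gather*}
Then $\E[w_{n+1}\mid\cF_n]=0$ and
\begin{equation}\label{eq:de}
d_n/\alpha\in T(Y_n)+\cN_\X(Y_n),\qquad X_n-Y_n=d_n+e_n .
\end{equation}
In this notation the algorithm reads
\begin{equation}\label{eq:XA}
X_{n+1}=X_n-\kappa\beta_n(d_n+w_{n+1}),\qquad
\alpha A_{n+1}=\alpha A_n-\beta_n(e_n-w_{n+1}).
\end{equation}

The noise in $Z_{n+1}$ passes through the nonlinear map $g$. A direct estimate of $e_{n+1}$ therefore produces an error of order $\beta_n$, where we can afford only $\beta_n^2$. To avoid this we remove the noise from $Z_n$, for the purposes of the proof only. Let $\zeta_0=0$ and
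\[
\zeta_{n+1}=(1-\beta_n)\zeta_n-(1+\kappa)\beta_nw_{n+1},\qquad
\tilde Z_n=Z_n-\zeta_n,\qquad\tilde e_n=\alpha A_n-g(\tilde Z_n).
\]
By \eqref{eq:XA},
\begin{equation}\label{eq:Zt}
\tilde Z_{n+1}=\tilde Z_n+\beta_n(e_n-\kappa d_n+\zeta_n),\qquad
\norm{\tilde e_n-e_n}\le\norm{\zeta_n}.
\end{equation}
Thus $\tilde Z_{n+1}$ is $\cF_n$-measurable. Our Lyapunov function is
\[
V_n=\norm{X_n-x^*}^2+\norm{\tilde e_n}^2+\frac{20}\nu\norm{\zeta_n}^2 .
\]

\begin{lemma}\label{lem:rec}
For all $n\ge0$,
\begin{multline}\label{eq:rec}
\E[V_{n+1}\mid\cF_n]\le V_n-\beta_n\Big(\kappa\mu\norm{d_n}^2+\frac\nu2\norm{\tilde e_n}^2+\norm{\zeta_n}^2\Big)\\
+\frac{\alpha^2\beta_n^2}{m_{n+1}}\Big(\frac{54\sigma^2}\nu+\frac{162\sigma_0^2}{\nu^3}V_n\Big).
\end{multline}
\end{lemma}

\begin{proof}
We omit the index $n$ on the right-hand sides.

\emph{Step 1.} By \eqref{eq:de} and Assumption~\ref{as:minty},
\[
\inner{d,X-x^*}\ge\mu\norm d^2-\norm d\norm e\ge\tfrac34\mu\norm d^2-\mu^{-1}\norm e^2 .
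\]
Since $\norm e^2\le2\norm{\tilde e}^2+2\norm\zeta^2$ and $4\kappa/\mu=\nu/2$, \eqref{eq:XA} gives
\begin{multline}\label{eq:s1}
\E[\norm{X_{n+1}-x^*}^2\mid\cF_n]\le\norm{X-x^*}^2-\kappa\beta\big(\tfrac32\mu-\kappa\big)\norm d^2\\
+\tfrac12\nu\beta(\norm{\tilde e}^2+\norm\zeta^2)+\kappa^2\beta^2s .
\end{multline}

\emph{Step 2.} We have $\tilde e_{n+1}=p+\beta w_{n+1}$, where
\[
p=(1-\beta)\tilde e+\beta(\tilde e-e)-\big(g(\tilde Z_{n+1})-g(\tilde Z_n)\big)
\]
is $\cF_n$-measurable. By \eqref{eq:Zt}, $\norm p\le(1-\nu\beta)\norm{\tilde e}+\beta(\kappa\norm d+3\norm\zeta)$. Convexity of the square yields
\begin{equation}\label{eq:s2}
\E[\norm{\tilde e_{n+1}}^2\mid\cF_n]\le(1-\nu\beta)\norm{\tilde e}^2+\frac\beta\nu\big(2\kappa^2\norm d^2+18\norm\zeta^2\big)+\beta^2s .
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:s3}
\E[\norm{\zeta_{n+1}}^2\mid\cF_n]\le(1-\beta)\norm\zeta^2+(1+\kappa)^2\beta^2s .
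\end{equation}

\emph{Step 3.} Add \eqref{eq:s1}, \eqref{eq:s2} and $20/\nu$ times \eqref{eq:s3}. The coefficients satisfy
\[
\tfrac32\mu-\kappa-\tfrac{2\kappa}\nu\ge\mu,\qquad\tfrac2\nu-\tfrac\nu2\ge1,\qquad
\kappa^2+1+\tfrac{20}\nu(1+\kappa)^2\le\tfrac{27}\nu .
\]
This proves \eqref{eq:rec} with $27\beta^2s/\nu$ as its last term.

\emph{Step 4.} From $x^*=\Pi(x^*-\alpha T(x^*))$ we get
\[
\norm{Y-x^*}\le\norm{X-x^*}+\norm e+(1-\nu)\norm{Y-x^*}.
\]
Hence $\norm{Y-x^*}^2\le3V/\nu^2$, and Assumption~\ref{as:var} gives
\begin{equation}\label{eq:sn}
s_n\le\frac{\alpha^2}{m_{n+1}}\Big(2\sigma^2+\frac{6\sigma_0^2}{\nu^2}V_n\Big).\qedhere
\end{equation}
\end{proof}

We also need the initial value. Let $D>0$ satisfy $\norm{X_0-x^*}\le D$, and let $W=A_0-T(X_0)$. Nonexpansiveness gives $\norm{Y_0-x^*}\le2D+\alpha\norm W$. Therefore $\norm{e_0}\le\alpha\norm W+\norm{X_0-Y_0}\le3D+2\alpha\norm W$, and
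\begin{equation}\label{eq:V0}
\E V_0\le19D^2+8\alpha^2\bar\sigma^2/m_0 .
\end{equation}

\begin{theorem}\label{th:conv}
Let Assumptions \ref{as:model}--\ref{as:var} hold, and let
\[
\sum_n\beta_n=\infty,\qquad\sum_n\beta_n^2/m_{n+1}<\infty .
\]
\begin{enumerate}
\item[(i)] $\res(Y_n)\to0$ and $\norm{X_n-Y_n}\to0$, almost surely and in mean square. Almost surely, $(X_n)$ is bounded and its cluster points lie in $\X_*$.
\item[(ii)] If $\cM_\rho=\X_*$, in particular if $T$ is pseudo-monotone on $\X$, then $X_n$ and $Y_n$ converge almost surely to the same $\X_*$-valued random variable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h_n^2=\norm{d_n}^2+\norm{\tilde e_n}^2+\norm{\zeta_n}^2$. Apply Lemma~\ref{lem:RS} to \eqref{eq:rec} and to its expectation, and use \eqref{eq:sn}. We find that $V_n$ converges a.s., that $\sup_n\E V_n<\infty$, and that
\begin{equation}\label{eq:sums}
\E\sum_n(\beta_nh_n^2+\beta_n^2s_n)<\infty .
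\end{equation}
By \eqref{eq:s2}, \eqref{eq:s3} and Lemma~\ref{lem:RS}, the sequences $\norm{\tilde e_n}^2$ and $\norm{\zeta_n}^2$ converge a.s., and so do their expectations.

Next let $\tilde d_n=\tilde Z_n-\Pi\tilde Z_n+g(\tilde Z_n)$. The map $\mathrm{Id}-\Pi+g$ is $2$-Lipschitz. Hence $\norm{\tilde d_n-d_n}\le2\norm{\zeta_n}$ and $\norm{\tilde d_n}\le3h_n$, and \eqref{eq:Zt} gives $\norm{\tilde d_{n+1}-\tilde d_n}\le6\beta_nh_n$. It follows that
\[
\big|\norm{\tilde d_{n+1}}^2-\norm{\tilde d_n}^2\big|\le72\beta_nh_n^2 .
\]
By \eqref{eq:sums}, $\norm{\tilde d_n}^2$ converges a.s., and so does its expectation. Since $\sum\beta_n=\infty$, \eqref{eq:sums} forces all these limits to be zero. Thus $d_n,e_n\to0$ a.s.\ and in mean square. Now (i) follows from \eqref{eq:de}, the boundedness of $V_n$, and the continuity of $r_\alpha$ on $\X$.

For (ii) we use the usual quasi-Fej\'er argument (cf.\ \cite{CP}). The above applies to each $x^*\in\X_*$, and shows that $\norm{X_n-x^*}$ converges a.s. This holds simultaneously on a countable dense subset of $\X_*$, and hence, by the triangle inequality, simultaneously on $\X_*$. Taking for $x^*$ a cluster point of $(X_n)$ finishes the proof.
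\end{proof}

\begin{remark}
One may take $m_n=1$ and $\beta_n=(n+1)^{-a}$ with $1/2<a\le1$. The batch schedules of \cite{BMSV} are also admissible, with $\beta_n=1$. If $T$ is $L$-Lipschitz on $\R^d$, as in \cite{BMSV}, then $r_\alpha$ is $3$-Lipschitz, and (i) includes the conclusion $\E[r_\alpha(X_n)^2]\to0$ obtained there.
\end{remark}

\section{Complexity analysis and rates}

\begin{theorem}\label{th:rate}
Let Assumptions \ref{as:model}--\ref{as:var} hold and $\norm{X_0-x^*}\le D$. Given $N\ge1$, run \eqref{eq:alg} with
\[
\beta_n=\beta=\min\Big\{1,\frac{\nu^{3/2}D}{13\alpha\bar\sigma\sqrt N}\Big\},\qquad
m_0=\lceil1/\beta\rceil,\qquad m_n=1\quad(n\ge1).
\]
Then
\[
\frac1N\sum_{n=0}^{N-1}\E[\res(Y_n)^2]\le\frac C{\mu^2\nu^{5/2}}
\Big(\frac{D^2}{\alpha^2N}+\frac{D\bar\sigma}{\alpha\sqrt N}+\frac{\bar\sigma^2}N\Big).
\]
\end{theorem}

\begin{proof}
Take expectations in \eqref{eq:rec}, divide by $(1+162\alpha^2\sigma_0^2\beta^2\nu^{-3})^{n+1}$, and sum over $n<N$. This gives
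\[
\kappa\mu\beta\sum_{n<N}\E\norm{d_n}^2\le
\exp\Big(\frac{162\alpha^2\sigma_0^2N\beta^2}{\nu^3}\Big)
\Big(\E V_0+\frac{54\alpha^2\sigma^2N\beta^2}\nu\Big).
\]
By the choice of $\beta$ and \eqref{eq:V0}, the right-hand side is at most $3(20D^2+8\alpha^2\bar\sigma^2\beta)$. It remains to use $\res(Y_n)\le\norm{d_n}/\alpha$ and $1/\beta\le1+13\alpha\bar\sigma\sqrt N/(\nu^{3/2}D)$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $0<\eps\le LD$ and $\alpha=(\rho+1/L)/2$. Using at most $C(\rho L)\,\cQ(\eps)$ samples, the algorithm returns a point $\hat Y\in\X$ with $\E[\res(\hat Y)^2]\le\eps^2$. The factor $C(\rho L)$ depends only on $\rho L$.
\end{corollary}

\begin{proof}
Here $\mu,\nu\ge(1-\rho L)/2$ and $\alpha\ge1/(2L)$. Take $N$ to be a sufficiently large multiple of $\cQ(\eps)$, and choose $\hat Y$ uniformly from $Y_0,\dots,Y_{N-1}$. Since $\bar\sigma/(LD)\le\bar\sigma/\eps\le\sqrt{\cQ(\eps)}$, the initial cost $m_0$ is also $O(\cQ(\eps))$.
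\end{proof}

\section{A matching lower bound}

An \emph{algorithm with $N$ calls} is given the dimension, the parameters $L,D,\sigma,\sigma_0,\eps$, and a random seed. It adaptively chooses $x_1,\dots,x_N\in\R^d$, observes $F(x_l,\xi_l)$ with independent samples $\xi_l$, and returns a point $\hat x$. All its choices are measurable.

\begin{theorem}\label{th:lower}
There is an absolute constant $c>0$ with the following property. Let $L,D>0$, $\sigma,\sigma_0\ge0$, $\bar\sigma>0$ and $0<\eps\le cLD$. For every algorithm with $N\le c\,\cQ(\eps)$ calls, there are a dimension $d$ and an oracle $F$ on $\X=\R^d$ such that:
\begin{enumerate}
\item[(i)] $T$ is $L$-Lipschitz and pseudo-monotone, and has a zero $x^*$ with $\norm{x^*}\le D$;
\item[(ii)] Assumptions \ref{as:model} and \ref{as:var} hold with this $x^*$;
\item[(iii)] $\norm{T(\hat x)}\ge2\eps$ with probability at least $3/4$.
\end{enumerate}
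\end{theorem}

In particular $\E\res(\hat x)>\eps$. Together with Corollary~\ref{cor:upper}, this gives the following.

\begin{corollary}
For $\bar\sigma>0$ and $\eps\le cLD$, the dimension-free oracle complexity of pseudo-monotone stochastic variational inequalities is $\Theta(\cQ(\eps))$. The same holds under Assumption~\ref{as:minty} for each fixed value of $\rho L\in[0,1)$.
\end{corollary}

The notation in the rest of the paper is independent of that in Sections~3--5.

\subsection{The operator}
The hard operator will be normal to the boundaries of a nested family of convex sets, which makes it pseudo-monotone. The sets shrink in $H$ stages, each involving a new coordinate of bounded size, so that the solution is at distance $O(\sqrt H)$. The family comes from the next lemma, proved in Appendix~\ref{app}. We write $\Theta'(z;v)$ for a one-sided directional derivative.

\begin{lemma}\label{lem:family}
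There are absolute constants $b\ge10$, $C_0\ge1$ and $c_0\in(0,\frac12]$ with the following property. Let $H=2^K\ge4$, $P=2H+1$, $a=8b$ and
\[
\cS=\{z\in\R^P:0\le z_1\le\dots\le z_P\le a\}.
\]
There are convex functions $\Theta_t:\cS\to[0,\infty)$, $0\le t\le H$, jointly continuous in $(t,z)$ and strictly increasing in $t$, such that:
\begin{enumerate}
\item[(P1)] $\Theta_0$ is constant, $0$ minimizes $\Theta_H$, and $\Theta_H(0)\le1/2$.
\item[(P2)] If $j\in\{1,\dots,H\}$ and $\Theta_j(z)\le2$, then $z_j\le3b$.
\item[(P3)] For $s<t$, the function $\log(\Theta_t-\Theta_s)$ is $C_0$-Lipschitz on $\{\Theta_t\le2\}$.
\item[(P4)] If $3/4\le\Theta_t(z)\le1$, there is a unit vector $v$, feasible for $\cS$ at $z$, with $\Theta_t'(z;v)\le-c_0$.
\item[(P5)] Let $0\le f<H$ be an integer, $t\le f+1$, and $w\in\R^P$ with $w_i=a$ for $i>f$. Let $z$ minimize $\frac12\norm{z-w}^2+\Theta_t(z)$ over $\cS$. If $t=0$ or $z_{f+2}\ge a-2$, then $z_i=a$ for all $i\ge f+3$.
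\end{enumerate}
\end{lemma}

Let $d>P$ and let $U$ be a $d\times P$ matrix with orthonormal columns $u_1,\dots,u_P$. Define
\[
\Phi_t(x)=\min_{z\in\cS}\Big\{\tfrac12\norm{x-U(a\one-z)}^2+\Theta_t(z)\Big\},
\]
and write $y_t(x)=a\one-z$ for the minimizer $z$. As a Moreau envelope of a nonnegative convex function, $\Phi_t$ is convex, its gradient $\nabla\Phi_t(x)=x-Uy_t(x)$ is $1$-Lipschitz, and $\norm{\nabla\Phi_t}^2\le2\Phi_t$. It is continuous and strictly increasing in $t$.

Set $t(x)=0$ if $\Phi_0(x)\ge1$, and $t(x)=H$ if $\Phi_H(x)\le1$. Otherwise let $t(x)$ solve $\Phi_t(x)=1$. Thus
\begin{equation}\label{eq:level}
t(x)<H\ \Rightarrow\ \Phi_{t(x)}(x)\ge1,\qquad t(x)>0\ \Rightarrow\ \Phi_{t(x)}(x)\le1 .
\end{equation}
Finally, put
\[
y(x)=y_{t(x)}(x),\quad G(x)=x-Uy(x),\quad
\gamma(x)=\frac1{\max\{1,\norm{G(x)}\}},\quad T=\gamma G .
\]
The vector $y(x)$ and the number $\gamma(x)$ depend on $x$ and $U$ only through $U^\top x$ and $\norm x$.

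\begin{proposition}\label{prop:op}
Let $L_0=1+4C_0$ and $x^*=aU\one$.
\begin{enumerate}
\item[(i)] $T$ is pseudo-monotone on $\R^d$, and $T(x^*)=0$.
\item[(ii)] $G$ and $T$ are $L_0$-Lipschitz.
\item[(iii)] If $\norm{T(x)}<c_0$, then $\inner{u_H,x}\ge1$ and $\norm x\le2a\sqrt P$.
\item[(iv)] If $f<H$ and $\inner{u_i,x}=0$ for all $i>f$, then $y_i(x)=0$ for all $i\ge f+3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (P1), $t(x^*)=H$ and $y(x^*)=a\one$, so $T(x^*)=0$. Now let $\inner{G(x),x'-x}\ge0$, and write $s=t(x)$, $t=t(x')$. Convexity gives $\Phi_s(x')\ge\Phi_s(x)$. If $t>s$, then \eqref{eq:level} gives $\Phi_s(x')<1\le\Phi_s(x)$, which is impossible. If $t<s$, it gives $\Phi_t(x)<1\le\Phi_t(x')$. So $\Phi_t(x)\le\Phi_t(x')$ whenever $t\le s$, and convexity yields $\inner{G(x'),x'-x}\ge0$. The positive factor $\gamma$ does not change these signs.

(ii) We first show that
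\begin{equation}\label{eq:speed}
\norm{\nabla\Phi_t(x)-\nabla\Phi_s(x)}\le2C_0\big(\Phi_t(x)-\Phi_s(x)\big)
\quad\text{if }s<t,\ \Phi_t(x)\le1 .
\end{equation}
By subdividing $[s,t]$, we may assume that $\Delta=\Theta_t-\Theta_s\le C_0^{-2}$ on $\cS$. Let $z,z'$ be the minimizers at times $s,t$. Both lie in $\{\Theta_t\le2\}$. Adding the two strong convexity inequalities gives
\[
\norm{z-z'}^2\le\Delta(z)-\Delta(z')\le C_0^{-2}.
\]
By (P3) and the bound $e^r\le1+2r$ on $[0,1]$, we have $\Delta(z)-\Delta(z')\le2C_0\Delta(z')\norm{z-z'}$. Thus $\norm{z-z'}\le2C_0\Delta(z')$. Since $\Phi_t(x)\ge\Phi_s(x)+\Delta(z')$, this proves \eqref{eq:speed}.

It suffices to prove the Lipschitz bound for $\norm{x-x'}\le1$. It is clear if $t(x)=t(x')$. If $s=t(x)<t=t(x')$, then \eqref{eq:level} and $\norm{\nabla\Phi_s(x')}\le\sqrt2$ give
\[
\Phi_t(x')-\Phi_s(x')\le\Phi_s(x)-\Phi_s(x')\le2\norm{x-x'}.
\]
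Applying \eqref{eq:speed} at $x'$, we get $\norm{G(x)-G(x')}\le L_0\norm{x-x'}$. The operator $T$ is the projection of $G$ onto the unit ball, so it satisfies the same bound.

(iii) Here $\norm{G(x)}<c_0\le1/2$. Let $t=t(x)$ and $z=a\one-y(x)$. If $t<H$, then $\Theta_t(z)\ge7/8$. By (P1) this forces $t>0$, and hence $\Theta_t(z)\le1$. The direction in (P4) then decreases the objective that defines $\Phi_t(x)$, because the quadratic term has slope at most $\norm{G(x)}<c_0$. This is a contradiction. So $t=H$ and $\Phi_H(x)\le1$, and (P2) gives $y_H(x)\ge5b$. Both claims follow from $\norm{x-Uy(x)}<1/2$.

(iv) If $\Phi_{f+1}(x)\le1$, then (P2) gives $y_{f+1}\ge5b$ for $y=y_{f+1}(x)$, and so $\Phi_{f+1}(x)\ge\frac12(5b)^2>1$. Hence $\Phi_{f+1}(x)>1$ and $t(x)<f+1$. If $t(x)>0$, then the coordinate of $y(x)$ with index $f+2$ is at most $\norm{G(x)}\le\sqrt2$. Apply (P5) with $w=a\one-U^\top x$.
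\end{proof}

\subsection{The oracle}

\begin{proposition}\label{prop:oracle}
Let $\varsigma>0$, $p=(1+\varsigma^2/4)^{-1}$ and $N\le H/(32p)$. For every algorithm with $N$ calls, there are $d$, $U$ and an unbiased oracle $F$ for $T$, continuous in $x$, with the following properties. Its variance is at most $\varsigma^2$, and is zero where $\norm{x-x^*}<\norm{x^*}/3$. The output satisfies $\norm{T(\hat x)}\ge c_0$ with probability at least $3/4$.
\end{proposition}

\begin{proof}
\emph{Step 1: ignoring small coordinates.} For $0\le f\le H-2$, choose $x^{[f]}$ with
\[
\norm{x^{[f]}}=\norm x,\qquad
\inner{u_i,x^{[f]}}=\begin{cases}\inner{u_i,x},&i\le f,\\0,&i>f,\end{cases}
\]
by enlarging the component of $x$ orthogonal to the range of $U$. We can ensure that $\norm{x-x^{[f]}}\le2\sqrt P\max_{i>f}|\inner{u_i,x}|$. Put
\[
y^f=y(x^{[f]}),\qquad\gamma_f=\gamma(x^{[f]}),\qquad T_f(x)=\gamma_f\,(x-Uy^f).
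\]
The quantities $y^f,\gamma_f$ are continuous functions of $\norm x$ and $(\inner{u_i,x})_{i\le f}$ alone. By Proposition~\ref{prop:op}(iv), $y_i^f=0$ for $i\ge f+3$.

Let $p'=1/(16(N+1))$. There is $\delta>0$, independent of $d$ and $U$, such that $2\delta(1+2a\sqrt P)\le1$ and
\begin{equation}\label{eq:mask}
\max_{i>f}|\inner{u_i,x}|\le2\delta(1+\norm x)
\quad\Longrightarrow\quad\norm{T(x)-T_f(x)}\le\tfrac12\varsigma\sqrt{p'} .
\end{equation}
Indeed, as $\norm x\to\infty$, both $T(x)$ and $T_f(x)$ approach $x/\norm x$ uniformly, because $\norm{Uy}\le a\sqrt P$. For bounded $\norm x$, use $\norm{T(x)-T_f(x)}\le(L_0+1)\norm{x-x^{[f]}}$.

\emph{Step 2: definition of $F$.} Let $\xi$ be uniform on $[0,1]$. For $f\le H-2$ set
\begin{multline*}
F_f(x,\xi)=\gamma_f\Big(x-\sum_{i\le f}y_i^fu_i-\frac{\one_{\{\xi\le p\}}}p\sum_{i=f+1}^{f+2}y_i^fu_i\Big)\\
+\frac{\one_{\{\xi\le p'\}}}{p'}\big(T(x)-T_f(x)\big).
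\end{multline*}
For $H-1\le f\le P$ set $F_f=T$. Each $F_f$ has mean $T$. The numbers $-\gamma_fy^f_{f+1}$ and $-\gamma_fy^f_{f+2}$ are coordinates of $T(x^{[f]})$, whose norm is at most $1$. So, under the premise of \eqref{eq:mask}, the standard deviation of $F_f$ is at most $\sqrt{1/p-1}+\varsigma/2=\varsigma$.

We glue these oracles continuously. Let $o_0=0$ and
\[
o_i(x)=\min\Big\{1,\Big(2-\frac{|\inner{u_i,x}|}{\delta(1+\norm x)}\Big)_+\Big\},\qquad
\chi_f=(1-o_f)\prod_{i>f}o_i,\qquad F=\sum_{f=0}^P\chi_fF_f .
\]
The weights $\chi_f$ are nonnegative and sum to $1$, and $\chi_f(x)>0$ implies the premise of \eqref{eq:mask}. Hence $F$ is unbiased with variance at most $\varsigma^2$.

If the variance at $x$ is positive, then $|\inner{u_i,x}|\le2\delta(1+\norm x)$ for all $i\ge H-1$. Either $\norm x\ge2\norm{x^*}$, or more than $P/2$ of the numbers $\inner{u_i,x}$ are at most $1\le a/2$. In both cases $\norm{x-x^*}\ge\norm{x^*}/3$.

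\emph{Step 3: the progress of the algorithm.} Let $u_1,\dots,u_P$ be distinct standard basis vectors of $\R^d$, chosen uniformly at random. Put $f_l=2\,\#\{k\le l:\xi_k\le p\}$. Markov's inequality and a union bound give
\[
\mathbb P(f_N>H-2)\le\frac{2Np}{H-2}\le\frac18,\qquad
\mathbb P\Big(\min_{l\le N}\xi_l\le p'\Big)\le\frac1{16}.
\]
Fix the seed and the samples outside these two events. Consider a simulated run in which the $l$th answer is computed with $o_i$ replaced by $1$ for all $i>f_{l-1}$. That answer depends only on the query and on $u_1,\dots,u_{f_l}$. Writing $x_{N+1}$ for the output, it follows that each simulated point $x_l$ depends only on $u_1,\dots,u_{f_{l-1}}$.

At most $\delta^{-2}$ coordinates of $x_l$ exceed $\delta(1+\norm{x_l})$ in absolute value. Given $u_1,\dots,u_{f_{l-1}}$, each later $u_i$ is uniform among at least $d-P$ basis vectors. Consequently
\[
|\inner{u_i,x_l}|\le\delta(1+\norm{x_l})\qquad\text{for all }l\le N+1,\ i>f_{l-1},
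\]
except with probability at most $(N+1)P/(\delta^2(d-P))$. For large $d$ this is at most $1/16$. When these inequalities hold, the simulated and actual runs agree, by induction on $l$. The inequality for $i=H$, $l=N+1$ and Proposition~\ref{prop:op}(iii) then give $\norm{T(\hat x)}\ge c_0$. The total exceptional probability is at most $1/4$. Averaging over $U$ yields a fixed $U$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $h=2\eps/c_0$ and $r=L_0h/L$. Take the largest $H=2^K$ with $ra\sqrt{2H+1}\le D$. If $\eps/(LD)$ is below a suitable absolute constant, then $H\ge4$, $H\ge c(LD/\eps)^2$, and $D/2\le\norm{rx^*}\le D$. Apply Proposition~\ref{prop:oracle} with $\varsigma=(\sigma+\sigma_0D/6)/h$ to the rescaled algorithm, and use the oracle $hF(x/r,\xi)$.

Its mean $hT(x/r)$ is $L$-Lipschitz and pseudo-monotone, and vanishes at $rx^*$. Wherever its variance is positive, $\norm{x-rx^*}\ge D/6$, so Assumption~\ref{as:var} holds. Finally, $hc_0=2\eps$ and $H/(32p)\ge c\,\cQ(\eps)$.
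\end{proof}

\begin{remark}\label{rem:det}
With an exact oracle, the bound $\Omega(L^2D^2/\eps^2)$ holds for deterministic algorithms. Take $d=P+H$ and choose $U$ during the run, with $u_i$ orthogonal to the $l$th query whenever $i>2(l-1)$. By Proposition~\ref{prop:op}(iv), the $l$th answer involves only $u_1,\dots,u_{2l}$. After fewer than $H/2$ calls, $u_H$ can still be chosen orthogonal to the output. Now apply Proposition~\ref{prop:op}(iii) and rescale.
\end{remark}

\section{Conclusion}
Growing batches are not needed for almost sure convergence in pseudo-monotone stochastic variational inequalities, and the oracle complexity of these problems is $\Theta(\cQ(\eps))$. The lower bound has the usual dimension-free scope: the dimension grows as $\eps$ decreases. It concerns the oracle model of \cite{BMSV}, in which only the mean is Lipschitz. We do not determine the complexity when $F$ is also Lipschitz in mean square with a constant comparable to $L$. When the noise is exactly zero, we have proved the lower bound only for deterministic algorithms.

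\appendix
\section{Proof of Lemma~\ref{lem:family}}\label{app}

We construct $\Theta_t=\Lambda_t+\Psi_t$. The main term $\Lambda_t$ penalizes averages of $z$ over dyadic blocks before time $t$. It combines the different scales through nested Euclidean norms, which keeps the slope in (P4) bounded below independently of the number of scales. The small term $\Psi_t$ looks ahead of $t$. It supplies the growth required by (P3) where a block penalty switches on, and it uses the ordering of the coordinates in $\cS$.

\subsection{Construction}
Set
\[
\Gamma=22^4+1,\quad\lambda=\sqrt\Gamma,\quad\lambda_k=\lambda(k+1)^2,\quad
\theta_k=b\,2^{k/4},\quad\tau_k=b\,2^{-k/4}.
\]
Fix $b\ge10$ so large that
\begin{equation}\label{eq:b}
8\lambda+\sum_{l\le k}\lambda_l^2\le\theta_k\qquad\text{for all }k\ge0 .
\end{equation}
A small absolute constant $\eta>0$ will be chosen below. The constants $C$ do not depend on $\eta$ or $K$.

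Let $\varphi(r)=e^r$ for $r\le0$ and $\varphi(r)=1+r$ for $r\ge0$. This function is convex and increasing, with $\varphi(r)\ge1+r$ and $\varphi'=\min\{1,\varphi\}$. Both $\log\varphi$ and $\log\varphi'$ are $1$-Lipschitz.

\emph{The term $\Lambda_t$.} For $0\le k\le K$, let $\mathcal I_k$ be the partition of $\{1,\dots,H\}$ into consecutive blocks of length $2^k$. For $I\in\mathcal I_k$ put
\begin{gather*}
\mathbf e_I=2^{-k/2}\one_I,\qquad s_I=\inner{\mathbf e_I,z},\qquad
\vartheta_I(t)=2\theta_k+a2^{k/2}\min\{1,(\max I-t)_+\},\\
q_I=\big(\varphi(s_I-\vartheta_I(t))-e^{-\theta_k}\big)_+ .
\end{gather*}
Call $I$ \emph{active} if $q_I>0$. Since $s_I\le a2^{k/2}$ on $\cS$, an active block satisfies
\begin{equation}\label{eq:active}
\max I\le\lceil t\rceil,\qquad s_I>\theta_k,\qquad z_{\max I}>\tau_k .
\end{equation}
Starting from $R_{K+1}=0$, define downwards
\[
M_k=\Big(\lambda_k^2+R_{k+1}^2+\sum_{I\in\mathcal I_k}q_I^2\Big)^{1/2},\qquad
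R_k=\lambda_k\,\varphi\Big(\frac{M_k-\lambda_k^2}{\lambda_k}\Big),\qquad
\Lambda_t=\frac{R_0}{4\lambda}.
\]
These functions are convex and continuously differentiable in $z$. They are nondecreasing in $t$ and in every coordinate of $z$. Note that $R_k\ge M_k-\lambda_k^2$, and that $R_k\le\lambda_k$ exactly when $M_k\le\lambda_k^2$. If no block is active, then $\lambda_{k+1}\le4\lambda_k$ and induction give $M_k\le5\lambda_k\le\lambda_k^2$. Thus $\Lambda_t(0)\le1/4$.

\emph{The term $\Psi_t$.} For $1\le j\le H$ and $0\le k\le K$, let $W_{j,k}=\{j+1,\dots,j+2^k\}$. Consider the affine functions
\begin{align*}
\bar\ell_{j,k}(z)&=2^{-k}\sum_{i\in W_{j,k}}z_i-\tau_k,\\
\ell_{j,k,i}(z)&=12z_i-6z_{i+1}-3a-a(i-j)2^{-k}\qquad(i\in W_{j,k}).
\end{align*}
Let $\psi_{j,k}$ be the maximum of these functions and $0$. It is $14$-Lipschitz and at most $3a$ on $\cS$. Put $\psi_{j,K+1}=b$ and
\[
\psi_j=\sum_{k=0}^{K+1}4^{-k}\psi_{j,k},\qquad
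\Psi_t=\eta\int_0^t\psi_{\lceil s\rceil}\,ds .
\]
For $z\in\cS$ and $k\le K$ we have
\begin{align}
z_j\ge\tau_k\ \text{ or }\ \bar\ell_{j,k}\ge0
&\quad\Longrightarrow\quad\psi_{j,k+1}\ge\tau_k/7,\label{eq:B1}\\
\ell_{j,k,i}\ge0
&\quad\Longrightarrow\quad z_i\ge a/2\ \text{ and }\ \psi_{j,k+1}\ge b .\label{eq:B2}
\end{align}
In \eqref{eq:B1}, the mean of $z$ over $W_{j,k+1}$ is at least $\tau_k$, and $\tau_k-\tau_{k+1}\ge\tau_k/7$. In \eqref{eq:B2}, we use $\ell_{j,k,i}\le6z_i-3a$; at least half of the coordinates in $W_{j,k+1}$ are then at least $a/2$, so their overall mean is at least $2b$. For $k=K$, the bounds on $\psi_{j,k+1}$ hold by definition.

The function $\Theta_t=\Lambda_t+\Psi_t$ is convex and jointly continuous. It is strictly increasing in $t$ because $\psi_j>0$.

\subsection{Localization, and proofs of (P1) and (P2)}
Fix $t>0$ and $z\in\cS$ with $\Lambda_t(z)\le2$. Write $J=\lceil t\rceil$, and $m_i=J-i+1$ for $i\le J$.

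We have $R_0\le8\lambda$, $M_k\le R_k+\lambda_k^2$ and $R_{k+1}\le M_k$. By \eqref{eq:b}, it follows that $M_k\le\theta_k$. If $I\in\mathcal I_k$ and $\max I\le t$, then $s_I-2\theta_k\le q_I\le\theta_k$. So the mean of $z$ over $I$ is at most $3\tau_k$. The case $k=0$ proves (P2).

If $m_i\ge4$, choose $k$ with $2^{k+2}\le m_i<2^{k+3}$. The set $\{i,\dots,J-1\}$ contains a block of $\mathcal I_k$, so $z_i\le3\tau_k\le6b\,m_i^{-1/4}$. For $m_i\le3$ we use $z_i\le8b$. Altogether,
\begin{equation}\label{eq:decay}
z_i\le11b\,m_i^{-1/4}\quad(i\le J);\qquad
z_i>\tau_k/2\ \Longrightarrow\ m_i<22^42^k .
\end{equation}
By \eqref{eq:active}, every index of an active block in $\mathcal I_k$ has $m_i\le\Gamma2^k$. In particular, each $\mathcal I_k$ contains at most $\Gamma$ active blocks.

Let $g_k\in\R^P$ have entries $2^{-k/4}m_i^{-1/4}$ where $i\le J$ and $m_i\le\Gamma2^k$, and zero entries elsewhere. Then $0\le\inner{g_k,g_l}\le2\sqrt\Gamma\,2^{-|k-l|/4}$. Hence, for all real $\bar\omega_k$,
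\begin{equation}\label{eq:bessel}
\norm[\Big]{\sum_k\bar\omega_kg_k}\le C\Big(\sum_k\bar\omega_k^2\Big)^{1/2}.
\end{equation}

Write $\nabla_s$ for the gradient with respect to the variables $(s_I)$, regarded as independent. Let $q_I'=\partial q_I/\partial s_I\in[0,1]$, taken as $0$ on inactive blocks. Since $R_{k+1}$ involves only blocks longer than $2^k$,
\begin{equation}\label{eq:grad}
M_k^2\norm{\nabla_sM_k}^2=R_{k+1}^2\norm{\nabla_sR_{k+1}}^2+\sum_{I\in\mathcal I_k}q_I^2q_I'^2 .
\end{equation}
Induction gives $\norm{\nabla_sR_k}\le\norm{\nabla_sM_k}\le1$. These gradients are nonnegative and supported on active blocks. Blocks of the same length are disjoint, and $\mathbf e_I\le\Gamma^{1/4}g_l$ entrywise for active $I\in\mathcal I_l$. So \eqref{eq:bessel} yields
\begin{equation}\label{eq:gradM}
\norm{\nabla_zM_k}\le C .
\end{equation}

For $k\le K$, the function $\psi_{j,k}$ vanishes near $z$ unless $z_{j+2^k}\ge\tau_k$. By \eqref{eq:decay}, this inequality holds for at most $\Gamma2^k$ indices $j\le J$. Summing over $k$,
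\begin{equation}\label{eq:small}
\Psi_t(z)\le7\Gamma a\eta,\qquad|\Psi_t'(z;v)|\le28\Gamma\eta\norm v .
\end{equation}
We require $\eta\le1/(28\Gamma a)$, so that $\Psi_t(z)\le1/4$. In particular $\Theta_H(0)\le1/2$. The point $0$ minimizes $\Lambda_H$ and each $\psi_j$ on $\cS$. At $t=0$ no block is active and $\Psi_0=0$. This proves (P1).

\subsection{Proof of (P3)}
Let $j-1<t<j$. A dot denotes differentiation in $t$, so $\dot\Theta_t=\dot\Lambda_t+\eta\psi_j$. We bound slopes, almost everywhere, along a unit-speed segment in the convex set $\{z\in\cS:\Lambda_t(z)\le2\}$.

The function $\bar\ell_{j,k}$ has slope at most $2^{-k/2}\le\tau_k$. By \eqref{eq:B1} and \eqref{eq:B2}, the slope of $\psi_{j,k}$ is at most $14\psi_{j,k+1}$. Hence the slope of $\psi_j$ is at most $56\psi_j$.

Only the blocks that end at $j$ have moving thresholds. Writing $I(k)$ for such a block of length $2^k$, and $R_l'=dR_l/dM_l$, we have
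\[
\dot\Lambda_t=\frac a{4\lambda}\sum_{k:\,2^k\mid j}2^{k/2}\pi_k\,q_{I(k)}q_{I(k)}',\qquad
\pi_k=\frac1{M_k}\frac{\partial R_0}{\partial M_k}=\frac{R_0'}{M_0}\prod_{l=1}^k\frac{R_lR_l'}{M_l}.
\]
Here $0<\pi_k\le1$, because $R_l'\le1$, $R_l\le M_{l-1}$ and $M_k\ge1$. As functions of $M_l\ge\lambda_l$, each of $\log R_l$, $\log R_l'$ and $\log M_l$ is $\lambda_l^{-1}$-Lipschitz. By \eqref{eq:gradM} and $\sum_l\lambda_l^{-1}<\infty$, the slope of $\pi_k$ is at most $C\pi_k$.

The product $q_Iq_I'$ is continuous. Differentiating on the two branches of $\varphi$ gives
\[
0\le\frac{d}{ds_I}(q_Iq_I')\le2q_Iq_I'+e^{-\theta_k}\one_{\{q_I>0\}} .
\]
If $I(k)$ is active, then $z_j>\tau_k$, and \eqref{eq:B1} gives
\[
a2^{k/2}e^{-\theta_k}\le C4^{-k-1}\tau_k/7\le C4^{-k-1}\psi_{j,k+1}.
\]
So the slope of $\dot\Lambda_t$ is at most $C(\dot\Lambda_t+\psi_j)$. It follows that $\log\dot\Theta_t$ is $C_0$-Lipschitz on $\{\Lambda_t\le2\}$, with $C_0=C/\eta$. For $r\le t$ we have $\{\Theta_t\le2\}\subseteq\{\Lambda_r\le2\}$. Integrating in time proves (P3).

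\subsection{Proof of (P4)}
Let $3/4\le\Theta_t(z)\le1$. Then $t>0$, and $\Lambda_t(z)\ge1/2$ by \eqref{eq:small}. Hence $M_0>\lambda_0^2$ and $R_0'=1$.

Put $\delta_k=1-\norm{\nabla_sM_k}^2$. By \eqref{eq:grad},
\[
M_k^2\delta_k=\lambda_k^2+R_{k+1}^2\big(1-\norm{\nabla_sR_{k+1}}^2\big)+\sum_{I\in\mathcal I_k}q_I^2(1-q_I'^2).
\]
The last sum is at most $\Gamma\le\lambda_k^2$, because $q_I'<1$ implies $q_I<1$. The middle term is zero if $k=K$. It is at most $16\lambda_k^2$ if $M_{k+1}<\lambda_{k+1}^2$, and at most $M_k^2\delta_{k+1}$ otherwise. Therefore, whenever $M_k\ge\lambda_k^2$,
\[
\delta_k\le18\lambda_k^{-2}+\delta_{k+1}\one_{\{k<K,\ M_{k+1}\ge\lambda_{k+1}^2\}} .
\]
Iterating from $k=0$ gives $\delta_0\le18\sum_k\lambda_k^{-2}\le1/2$. Thus $\omega=\nabla_sR_0$ and $\bar\omega_k=(\sum_{I\in\mathcal I_k}\omega_I^2)^{1/2}$ satisfy $\frac12\le\sum_k\bar\omega_k^2\le1$.

Define
\[
v_i=\sum_k\frac{\bar\omega_k}{\theta_k}\,(z_i-\tau_k/2)_+\quad(i\le J),\qquad v_i=0\quad(i>J).
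\]
For small $h>0$, passing to $z-hv$ applies one nondecreasing map to the first $J$ coordinates, and leaves each of them in $[0,z_i]$. So $z-hv\in\cS$. By \eqref{eq:decay}, $0\le v\le11\sum_k\bar\omega_kg_k$ entrywise, and \eqref{eq:bessel} gives $\norm v\le C$. For an active block $I\in\mathcal I_k$,
\[
\inner{\mathbf e_I,v}\ge\frac{\bar\omega_k}{\theta_k}\Big(s_I-\frac{\theta_k}2\Big)\ge\frac{\bar\omega_k}2 .
\]
Hence $\inner{\nabla_zR_0,v}\ge\frac12\sum_k\bar\omega_k^2\ge\frac14$, that is, $\Lambda_t'(z;-v)\le-1/(16\lambda)$. We now fix $\eta$ so small that \eqref{eq:small} gives $|\Psi_t'(z;-v)|\le1/(32\lambda)$. Normalizing $-v$ proves (P4).

\subsection{Proof of (P5)}
Write $y=a\one-z$, a nonincreasing nonnegative vector. Put $n=f+2$, $\alpha=y_n$ and $\beta=y_{n+1}$. Suppose that $\beta>0$. For small $h>0$, replace $y_n$ by $y_n-h\beta/2$, and replace $y_i$ by $(1-h)y_i$ for all $i>n$. This perturbation is feasible. We show that it decreases the objective to first order.

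The quadratic term changes at rate at most $-\alpha\beta/2$. By \eqref{eq:active}, $\Lambda_t$ does not change. This settles the case $t=0$, so assume that $\alpha\le2$. Only the functions $\psi_{j,k}$ with $j\le n-1$ enter $\Psi_t$, and
\[
\ell_{j,k,i}=3a-12y_i+6y_{i+1}-a(i-j)2^{-k}.
\]
The pieces with $i<n$ do not increase. The piece with $i=n$ is unchanged. A piece with $i>n$ increases at rate at most $12\beta$.

If $n\notin W_{j,k}$, then the window lies before $n$, and $\psi_{j,k}$ does not increase. If $n\in W_{j,k}$, then $\ell_{j,k,n}\ge2a-24>a\ge\bar\ell_{j,k}$, so $\bar\ell_{j,k}$ does not attain the maximum. Moreover, for $i>n$,
\[
\ell_{j,k,i}-\ell_{j,k,n}\le12\alpha-a2^{-k}.
\]
So a piece with $i>n$ can attain the maximum only if $2^{-k}\le12\alpha/a$. For each $k$, at most $2^k$ windows contain $n$. The rate of change of $\Psi_t$ is therefore at most
\[
12\beta\eta\sum_{k:\,2^{-k}\le12\alpha/a}2^{-k}\le\frac{288\,\eta}a\,\alpha\beta<\frac{\alpha\beta}2 .
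\]
This contradicts the minimality of $z$. Hence $\beta=0$, which proves (P5) and completes the proof of the lemma.\qed

\end{document}
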